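\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\title{A Pigeonhole Proof of the Lower Bound for\\ Deterministic Counting with a Timer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ajtai, Braverman, Jayram, Silwal, Sun, Woodruff, and Zhou proved that a deterministic streaming algorithm needs $\Omega(\log n)$ bits to estimate the number of ones among $n$ bits within a constant factor, even when it is told its position in the stream for free. Their proof follows a family of intervals through time. Wang later gave a shorter and sharper analysis of these intervals using a potential function.

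We give a one-paragraph proof that uses neither intervals nor a potential function. A single application of the pigeonhole principle produces a stream with many ones that the algorithm confuses with a stream with few ones. The argument extends to all the monotonic counters and error functions covered by the original proof. It also determines exactly how many states, summed over all times, are needed for each approximation factor.
\end{abstract}

\section{Introduction}
A streaming algorithm reads its input once, in order, and is charged for the memory that it carries from one update to the next. Counting the ones in a stream of $n$ bits takes about $\log n$ bits if the answer must be exact. With randomness and a constant-factor error, the counter of Morris~\cite{Morris78} needs only $\mathcal{O}(\log\log n)$ bits. For a deterministic algorithm with a fixed update rule, approximation gives no such saving, because a small automaton that is fed only ones soon enters a cycle.

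\paragraph{Counting with a timer.}
The cycle argument fails if the algorithm has a \emph{timer}, that is, if its update rule may depend on the position in the stream. This version of the problem arises in the work of Ajtai et al.~\cite{ABJ22} on white-box adversaries, who see the whole internal state of an algorithm. That paper gives several robust algorithms, and shows that deterministic two-player communication lower bounds carry over to the white-box model. Its longest proof is of a lower bound for counting with a timer~\cite[Theorem~1.11]{ABJ22}, which rules out the analogous transfer for many players. That theorem is our subject.

\paragraph{Previous proofs.}
The proof in~\cite{ABJ22} labels each state by the smallest interval containing all counts that lead to it. Six lemmas track the inclusion-maximal intervals and the ``exceptional'' times at which a left endpoint fails to advance. The result is a bound of $\Omega(n^{1/3})$ states for a constant-factor approximation.

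The simplest previous proof that we know of is due to Wang~\cite[Section~2.2]{Wang24}, who obtained $\Omega(n)$ states even for additive error linear in $n$. It starts from the same intervals. For each time $t$ and count $i$, it defines $\phi_t(i)$ as the maximum of $b-i$ over the intervals $[a,b]$ at time $t$ that contain $i$. It shows that $\phi_t(i)$ never decreases, and that it increases when $i$ is not a left endpoint. It then compares the accumulated growth of the potential $\sum_i\phi_t(i)$ with an upper bound on its final value. Wang also treats several simultaneous counters, which we do not consider here.

\subsection{Our Contributions}
Our main contribution is a simpler proof of the theorem of~\cite{ABJ22}, in the following explicit form.

\begin{restatable}{theorem}{thmmain}
\label{thm:main}
Let $\alpha\ge1$. A deterministic streaming algorithm with a timer that computes an $\alpha$-approximation to the number of ones in every $n$-bit stream uses more than $\log n-2\log\alpha-2$ bits. In particular, for every constant $\eps>0$, a $(1+\eps)$-approximation requires $\Omega(\log n)$ bits.
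\end{restatable}

The complete proof is Section~\ref{sec:lb}. Section~\ref{sec:ext} is not needed for it, and shows that the simplification loses nothing:
\begin{itemize}
\item \textbf{Generality}: The proof in~\cite{ABJ22} applies to any monotonic counter and any error function. Theorem~\ref{thm:monotonic} does too, and it implies the general bound proved there.
\item \textbf{Sharpness}: Theorem~\ref{thm:exact} shows that the same argument gives the exact minimum of the total number of states, for every $n$ and $\alpha$.
\end{itemize}

\subsection{Overview of our Techniques}
\paragraph{Blocking a rare cost.}
Call the fewest ones with which a state can be reached at a given time its \emph{cost}. If there are few states, then some small cost $k$ occurs at no more than half of the times. We feed the algorithm a $0$ at those times and a $1$ at all others. The cost climbs only on a $1$, and only one step at a time, so it never reaches $k$. Yet at least half of the stream consists of ones.

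\paragraph{Relation to earlier ideas.}
The cost is the left endpoint of the interval label of~\cite{ABJ22}. Both earlier proofs exploit values that are missing among the left endpoints. Our pigeonhole step takes the place of Wang's sum over $i$, and the linear bound on the number of states is due to Wang. What changes is that we fix one value first and write down the bad stream. This removes the right endpoints, and with them the need to define a measure of accumulated error and to analyze its growth.

In graph terms, we choose a small cut among the layers of a shortest-path labeling. This is the idea behind the classical ``length times width'' bound for monotone contact networks, due to Moore and Shannon~\cite{MS56} and Markov~\cite{Markov62}; see~\cite{Jukna12}. Wu, Wang, and Deng~\cite[Lemma~C.2]{WWD26} prove a weighted inequality of that type for monotone read-once programs by an area argument. Our proofs do not invoke any of these results.

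\subsection{Notation}
We write $[n]=\{1,\ldots,n\}$, take logarithms to base $2$, and let $|x|$ be the number of ones in a binary string $x$. A real number $z$ is an \emph{$\alpha$-approximation} to $|x|$ if $|x|/\alpha\le z\le\alpha|x|$. An estimate in the range $(1\pm\eps)|x|$ with $\eps<1$ satisfies this with $\alpha=1/(1-\eps)$.

As in~\cite{ABJ22}, we model a deterministic algorithm with a timer as a leveled read-once branching program, or \emph{program} for short. A program of length $n$ has disjoint levels $0,\ldots,n$. The nodes of level $t$ are the memory states reachable after $t$ updates, so level $0$ consists of the start node. Each node in a level $t<n$ has one edge to level $t+1$ for each input symbol. The output is a function of the node reached in level $n$. The \emph{width} is the largest number of nodes in a level, and is at most $2^s$ for an algorithm with $s$ bits of memory.

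\section{Lower Bound for Deterministic Approximate Counting}
\label{sec:lb}
In this section, we show that a narrow program confuses a heavy stream with a light one.

\begin{lemma}
\label{lem:collision}
In any program of length $n$ and width $w$ over $\{0,1\}$, there are streams $x,y\in\{0,1\}^n$ that reach the same node and satisfy $|x|\ge n/2$ and $|y|<2w$.
\end{lemma}
\begin{proof}
Let the \emph{cost} of a node be the least number of ones in a string that leads to it. Levels $1,\ldots,n$ contain at most $nw$ nodes, so some $k\in[2w]$ is the cost of at most $n/2$ nodes. Set
\[
x_t=\begin{cases}0&\text{if level $t$ contains a node of cost $k$,}\\ 1&\text{otherwise,}\end{cases}
\]
so that $|x|\ge n/2$. Along the path of $x$, the cost starts at $0$ and stays below $k$: reading a $0$ cannot raise it, while reading a $1$ raises it by at most one and enters a level with no node of cost $k$. Hence the last node of the path is also reached by a stream $y$ with $|y|<k\le2w$.
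\end{proof}

\thmmain*
\begin{proof}
Suppose that the algorithm uses $s$ bits. It gives the same output $z$ on the two streams of Lemma~\ref{lem:collision}, so $n/2\le|x|\le\alpha z\le\alpha^2|y|<2\alpha^2\cdot2^s$. Now take logarithms.
\end{proof}

\section{Extensions}
\label{sec:ext}

\subsection{Monotonic Counters}
We now turn to the more general setting of~\cite[Section~3.2]{ABJ22}, in which the symbols that increment the count may depend on the whole history of the stream.

\begin{definition}[Monotonic Counters~\cite{ABJ22}]
A \emph{monotonic counter} over an alphabet $\Sigma$ is an integer-valued function $\chi$ on $\Sigma^*$ that equals $1$ on the empty string and satisfies $\{\chi(\sigma a)-\chi(\sigma):a\in\Sigma\}=\{0,1\}$ for each string $\sigma$. Let $\eps$ be a nonnegative function on the positive integers. A program of length $n$ \emph{tracks $\chi$ with error $\eps$} if $\chi(x)-\chi(y)\le\eps(\chi(y))$ whenever $x,y\in\Sigma^n$ reach the same node.
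\end{definition}

\begin{theorem}
\label{thm:monotonic}
Suppose that a program of length $n$ and width $w$ tracks a monotonic counter $\chi$ with error $\eps$. Then for every integer $h$ with $w\le h\le n$,
\[
\max_{j\in[h]}\eps(j)\ \ge\ \frac{(n-h+1)(h-w+1)}{h}.
\]
\end{theorem}
\begin{proof}
Let $m$ denote the right-hand side. Let the cost of a node be the least value of $\chi$ on a string that leads to it. By extending such a string, we see that every edge raises the cost by at most one, and that every node before level $n$ has an outgoing edge that does not raise it. In particular, level $t$ has a node of cost $1$ and no node of cost above $t+1$.

Say that a level \emph{misses} $k$ if it has no node of cost $k$. Each level misses at least $h-w+1$ of the $h$ values $2,\ldots,h+1$. By averaging, one of these values, $k$, is missed by at least $m$ of the levels $h,\ldots,n$. It is also missed by levels $1,\ldots,k-2$, all of which precede level $h$.

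Build $x$ from left to right. If level $t$ misses $k$, choose $x_t$ so that $\chi(x_1\cdots x_t)=\chi(x_1\cdots x_{t-1})+1$. Otherwise, choose $x_t$ to follow an edge that does not raise the cost. The cost starts at $1<k$, and it rises only by one and only on entering a level that misses $k$, so it stays below $k$. Thus $x$ reaches the same node as some $y$ with $\chi(y)\le k-1\le h$. Since $\chi(x)\ge1+(k-2)+m$, we get $\eps(\chi(y))\ge\chi(x)-\chi(y)\ge m$.
\end{proof}

The first part of the next corollary is the general width bound obtained in~\cite[Section~3.2]{ABJ22}.

\begin{corollary}
Suppose that a program of length $n$ and width $w$ tracks a monotonic counter with error $\eps$.
\begin{enumerate}
\item If a positive integer $h$ satisfies $\bigl(1+\sum_{j=1}^h\eps(j)\bigr)h\le n$, then $w\ge h+1$.
\item Either $w>n/4$, or $\eps(j)>n/4$ for some $j\in[2w]$.
\end{enumerate}
\end{corollary}
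\begin{proof}
In the first part we have $h\le n$. If $w\le h$, then Theorem~\ref{thm:monotonic} gives $\max_{j\in[h]}\eps(j)>n/h-1\ge\sum_{j=1}^h\eps(j)$, which is impossible. For the second part, suppose that $w\le n/4$ and apply the theorem with $h=2w$.
\end{proof}

The second part covers the three examples considered in~\cite{ABJ22}. For fixed $\delta\in(0,1)$, it gives width $\Omega(n)$ for any constant multiplicative error, width $\Omega(n^{1-\delta})$ for multiplicative error $n^\delta$, and width $\Omega(n)$ for additive error $n^\delta$.

\subsection{A Matching Upper Bound}
Finally, we return to counting ones. Using the stream of Lemma~\ref{lem:collision} for every $k$ gives a lower bound that is attained by a counter with a slowly rising cap.

\begin{theorem}
\label{thm:exact}
Let $\alpha\ge1$. Among programs of length $n$ that compute an $\alpha$-approximation to the number of ones, the minimum total number of nodes in levels $1,\ldots,n$ is exactly
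\[
\sum_{t=1}^n\left(1+\left\lceil\frac{t}{\alpha^2}\right\rceil\right).
\]
\end{theorem}
\begin{proof}
For the lower bound, define costs as in Lemma~\ref{lem:collision}. Fix any $k\ge1$, and let $N_k$ be the number of nodes of cost $k$. The stream $x$ defined from $k$ in that lemma has at least $n-N_k$ ones, and it reaches the same node as a stream with at most $k-1$ ones. Hence $n-N_k\le\alpha^2(k-1)$. Since $N_k$ is a nonnegative integer, it is at least the number of $t\in[n]$ with $t>\alpha^2(k-1)$. Summing over $k\ge1$ counts each $t$ exactly $\lceil t/\alpha^2\rceil$ times. The path of the all-zero stream contributes $n$ further nodes, of cost $0$.

For the upper bound, maintain
\[
b_0=0,\qquad b_t=\min\left\{b_{t-1}+x_t,\ \left\lceil t/\alpha^2\right\rceil\right\},
\]
and output $\alpha b_n$. Level $t$ has at most $1+\lceil t/\alpha^2\rceil$ nodes. The output is correct because $b_t\le|x_1\cdots x_t|\le\alpha^2b_t$ for all $t$, by induction. The first inequality follows from $b_t\le b_{t-1}+x_t$. The second is preserved when $b_t=b_{t-1}+x_t$, since $\alpha\ge1$, and otherwise it holds because $\alpha^2b_t\ge t$.
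\end{proof}

\end{document}
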